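\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\pd}{\partial}
\newcommand{\vf}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\bI}{\mathbb I}
\newcommand{\bJ}{\mathbb J}
\newcommand{\bV}{\mathbb V}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Bi-parameter embedding and a factorization of Schur's test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arcozzi, Holmes, Mozolyako and Volberg showed, without using capacity, that the Carleson condition on the bi-tree is equivalent to the embedding for the Hardy operator. Paparizos and Psaromiligkos recently found a much shorter proof, valid for any number of parameters, which compares the traces of high powers of two matrices. We give a proof that needs neither energy comparisons nor traces. The two-parameter difficulty is handled by one identity, which writes a weight on the bi-tree as a product of two weights, each controlled by Schur's test in a single variable. The argument takes about a page and gives the constant $16$.
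\end{abstract}
\maketitle

\section{Introduction and Notations}

Fix $N\ge 0$, and let $T$ be the tree of half-open dyadic subintervals of $[0,1)$ of length at least $2^{-N}$. The vertices of the bi-tree $T^2=T\times T$ are the rectangles $R=R_1\times R_2$ with $R_1,R_2\in T$, ordered by inclusion. Its root is $Q_0=[0,1)^2$, and its boundary $\pd T^2$ is the set of squares $\om$ of side $2^{-N}$. The letters $P,Q,R$ always denote vertices. We write $\|\cdot\|$ for the norm of $\ell^2(T^2)$, and a sum with no index runs over $T^2$.

A measure $\mu$ on $\pd T^2$ assigns a mass $\mu(\om)\ge0$ to each square. If $U$ is a union of such squares, $\mu(U)$ is their total mass. For $E\subset\pd T^2$, we denote by $U_E$ the union of the squares of $E$ and by $\mu|E$ the restriction of $\mu$ to $E$.

The Hardy operator and its adjoint are
\[
\bI\vf(R)=\sum_{P\supset R}\vf(P),\qquad \bI^*\vf(R)=\sum_{P\subset R}\vf(P).
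\]
For $\psi$ defined on $\pd T^2$, this means $\bI^*(\psi\mu)(R)=\sum_{\om\subset R}\psi(\om)\mu(\om)$. We also sum in one variable at a time:
\[
I_1\vf(R)=\sum_{P_1\supset R_1}\vf(P_1\times R_2),\qquad
I_2\vf(R)=\sum_{P_2\supset R_2}\vf(R_1\times P_2).
\]
For $S\subset\{1,2\}$ put $I_S=\prod_{j\in S}I_j$ and $S^c=\{1,2\}\setminus S$. Thus $I_\emptyset$ is the identity, and $I_SI_{S^c}=\bI$. The \textbf{potential} of a function $\rho\ge0$ on $T^2$ is $\bV^\rho=\bI\,\bI^*\rho$.

\begin{defin}
A measure $\mu$ on $\pd T^2$ is \textbf{$C$-Carleson} if
\[
\sum_{R\subset U_E}\mu(R)^2\le C\mu(E)\qquad\text{for all }E\subset\pd T^2 .
\]
It is \textbf{hereditary $C$-Carleson} if every restriction $\mu|E$ is $C$-Carleson.
\end{defin}

Our aim is a short proof of the main theorem of \cite{AHMV}.

\begin{theorem}\label{main}
For a measure $\mu$ on $\pd T^2$ the following are equivalent, with constants independent of $N$:
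\begin{enumerate}
\item $\mu$ is $C_1$-Carleson;
\item $\mu$ is hereditary $C_2$-Carleson;
\item for all $\vf$ on $T^2$,
\begin{equation}\label{emb}
\sum_{\om\in\pd T^2}|\bI\vf(\om)|^2\mu(\om)\le C_3\|\vf\|^2;
\end{equation}
\item for all $\psi$ on $\pd T^2$,
\begin{equation}\label{dual}
\|\bI^*(\psi\mu)\|^2\le C_4\sum_{\om\in\pd T^2}|\psi(\om)|^2\mu(\om).
\end{equation}
\end{enumerate}
More precisely, the best constants satisfy $C_1\le C_2\le C_3=C_4\le 16\,C_1$.
\end{theorem}

All of these relations but the last are immediate. Restricting to the whole boundary gives $C_1\le C_2$. The operators in \eqref{emb} and \eqref{dual} are adjoint, so $C_3=C_4$. Taking for $\psi$ the indicator of $E\cap F$ in \eqref{dual} gives
\[
\sum_{R\subset U_F}(\mu|E)(R)^2\le\sum_{R}\mu(R\cap U_{E\cap F})^2\le C_4\,\mu(E\cap F),
\]
so $C_2\le C_4$. With $E=F$, this display also places the restricted energy condition of \cite{AHMV}, namely $\sum_R\mu(R\cap U_E)^2\le C\mu(E)$, between (4) and (1). Hence that condition is equivalent to the others too.

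\subsection{Box Condition}

What remains is the implication (1) $\Rightarrow$ (3). We will use the Carleson condition only for single rectangles.

\begin{defin}
A measure $\mu$ satisfies the \textbf{box condition} with constant $B$ if
\begin{equation}\label{box}
\sum_{R\subset Q}\mu(R)^2\le B\mu(Q)\qquad\text{for all }Q\in T^2 .
\end{equation}
\end{defin}

The embedding on the bi-tree was first characterized in \cite{AMPS}, through capacity. The proof in \cite{AHMV} uses majorization with small energy instead. Developing that method, \cite{AMPVZ} showed that \eqref{box} already suffices, and \cite{MPVZ} reached three parameters.

The shortest earlier proof we know is that of Paparizos and Psaromiligkos \cite{PP}, which gives the constant $4^n$ on $n$-trees. It has three steps. The box condition bounds the part of the matrix $(\mu(P\cap Q))_{P,Q}$ that comes from nested pairs \cite[Lemma 2.1]{PP}. The whole matrix is split according to the relative position of $P$ and $Q$. Then the parts that come from crossing pairs are compared with the nested part \cite[Lemma 2.2]{PP}. This last step is the heart of the matter. It is done by expanding the traces of $m$-th powers as cyclic sums over $4m$ indices, matching these sums under two different relabelings, and letting $m\to\infty$.

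\subsection{Structure of the Paper}

In Section \ref{s:emb} we prove the following statement. Since $B\le C_1$ for the best constants, it completes Theorem \ref{main}.

\begin{theorem}\label{boxemb}
The box condition \eqref{box} implies the embedding \eqref{emb} with $C_3=16B$.
\end{theorem}

The proof rests on one inequality, in which $\mu$ does not appear.

\begin{theorem}\label{core}
Let $\rho,f,h\ge0$ be functions on $T^2$, with $\rho\not\equiv0$. Then for each $S\subset\{1,2\}$
\begin{equation}\label{bil}
\sum\Big(\frac{\rho}{\bV^\rho}\Big)^{1/2}\,I_Sf\cdot I_{S^c}h\le\|f\|\,\|h\| .
\end{equation}
\end{theorem}

It is proved in Section \ref{s:fact}. Section \ref{s:n}, which is not needed for Theorem \ref{main}, carries the argument over to $n$-trees with product weights.

\begin{remark}
The two parts of Section \ref{s:emb} are the first two steps of \cite{PP}, applied to a single eigenvector. For a simple tree, compare also the monotonicity proof in \cite{ACLM}. Theorem \ref{core} is in substance \cite[Lemma 2.2]{PP}, restated for a Schur test function. What is new is its proof, in which the identity \eqref{fact} replaces the whole trace argument. Lemma \ref{schur} is the classical Schur test, and a variant of it is used on trees in \cite{MPVZ2}. As reported in \cite{PP}, Psaromiligkos' thesis contains a Schur test proof for the simple tree, suggested by M.~Christ, whose construction does not extend to several parameters. No result of these papers is used below.
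\end{remark}

\section{Embedding theorem for measures with box condition}\label{s:emb}

\begin{proof}[Proof of Theorem \ref{boxemb}]
We may assume $\mu\ne0$. Let $\Lambda>0$ be the best constant in \eqref{emb}, which is finite because $T^2$ is finite. Since $|\bI\vf|\le\bI|\vf|$, the maximum of the quadratic form
\[
\sum_{\om}\big(\bI\vf(\om)\big)^2\mu(\om)=\sum_{P,Q}\mu(P\cap Q)\,\vf(P)\vf(Q)
\]
on the sphere $\|\vf\|=1$ equals $\Lambda$ and is attained at some $\vf\ge0$. Fix this $\vf$. As a maximizer of a symmetric form, it is an eigenvector:
\begin{equation}\label{eig}
\sum_P\mu(P\cap Q)\,\vf(P)=\Lambda\vf(Q),\qquad Q\in T^2 .
\end{equation}
The left side is largest at $Q=Q_0$. Hence $\vf(Q_0)>0$, and so $\bI\vf>0$ everywhere. Put
\[
\rho(R)=\mu(R)^2\,\bI\vf(R),
\]
and note that $\rho(Q_0)>0$.

\smallskip
\emph{Part 1: the potential of $\rho$.}
The set $P\cap Q$ is either empty or a vertex of $T^2$. So \eqref{box} and \eqref{eig} give
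\[
\bI^*\rho(Q)=\sum_P\vf(P)\sum_{R\subset P\cap Q}\mu(R)^2
\le B\sum_P\vf(P)\,\mu(P\cap Q)=B\Lambda\,\vf(Q).
\]
Applying $\bI$, we get $\bV^\rho\le B\Lambda\,\bI\vf$. By the definition of $\rho$,
\begin{equation}\label{point}
\mu(R)^2=\frac{\rho(R)}{\bI\vf(R)}\le B\Lambda\,\frac{\rho(R)}{\bV^\rho(R)} .
\end{equation}

\smallskip
\emph{Part 2: sorting the pairs by their intersection.}
Suppose that $R=P\cap Q$ is not empty, and let $S=\{j: R_j=Q_j\}$. Two dyadic intervals that meet are nested, so $R_j=P_j$ for $j\notin S$. Thus $P\supset R$ differs from $R$ only in coordinates from $S$, and $Q\supset R$ only in coordinates from $S^c$. In other words, $\vf(P)\vf(Q)$ is one of the terms of the product $I_S\vf(R)\cdot I_{S^c}\vf(R)$. All terms are non-negative, so
\begin{equation}\label{split}
\Lambda=\sum_{P,Q}\mu(P\cap Q)\,\vf(P)\vf(Q)
\le\sum_{S\subset\{1,2\}}\ \sum_R\mu(R)\,I_S\vf(R)\,I_{S^c}\vf(R).
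\end{equation}
By \eqref{point} and Theorem \ref{core}, each of the four inner sums is at most $\sqrt{B\Lambda}$. Therefore $\Lambda\le4\sqrt{B\Lambda}$, that is, $\Lambda\le16B$.
\end{proof}

\section{Schur's test and factorization on bi-tree}\label{s:fact}

For $S\subset\{1,2\}$ let $V_S=I_SI_S^*$ be the potential operator in the variables from $S$.

\begin{lemma}\label{schur}
If $\rho>0$ and $f\ge0$ on $T^2$, then
\[
\sum\frac{\rho}{V_S\rho}\,(I_Sf)^2\le\|f\|^2 .
\]
\end{lemma}

\begin{proof}
Let $k=I_S^*\rho>0$. By Cauchy--Schwarz, $(I_Sf)^2\le I_Sk\cdot I_S(f^2/k)$ at every vertex, and $I_Sk=V_S\rho$. So the sum is at most
\[
\sum\rho\,I_S(f^2/k)=\sum (I_S^*\rho)\,f^2/k=\|f\|^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
We have $\bV^\rho\ge\bI^*\rho(Q_0)>0$ everywhere. The left side of \eqref{bil} is therefore continuous in $\rho$, and we may assume $\rho>0$. Put $\sigma=V_S\rho>0$. Operators acting in different variables commute, so $V_{S^c}\sigma=\bI\,\bI^*\rho=\bV^\rho$. This gives the factorization
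\begin{equation}\label{fact}
\frac{\rho}{\bV^\rho}=\frac{\rho}{V_S\rho}\cdot\frac{\sigma}{V_{S^c}\sigma}\,.
\end{equation}
By Cauchy--Schwarz, the left side of \eqref{bil} is at most
\[
\Big(\sum\frac{\rho}{V_S\rho}\,(I_Sf)^2\Big)^{1/2}
\Big(\sum\frac{\sigma}{V_{S^c}\sigma}\,(I_{S^c}h)^2\Big)^{1/2},
\]
and Lemma \ref{schur} bounds the two factors by $\|f\|$ and $\|h\|$.
\end{proof}

Theorem \ref{main} is now proved.

\section{The case of $n$-trees and product weights}\label{s:n}

The same argument gives the upper bound in \cite[Theorem 1.1]{PP}, where the constant is also shown to be optimal. Let $T^n=T_1\times\dots\times T_n$ be a product of finite rooted trees, ordered coordinatewise with the root on top. Define $\bI$ and $I_j$ as before.

\begin{theorem}[\cite{PP}]
Let $\mu\ge0$ be a function on $T^n$, let $m=\bI^*\mu$, and let $w(R)=\prod_jw_j(R_j)$ with $w_j\ge0$. Suppose that $\sum_{R\le Q}w(R)m(R)^2\le B\,m(Q)$ for all $Q\in T^n$. Then for all $\psi$ on $T^n$
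\[
\sum_{T^n} w\,|\bI^*(\psi\mu)|^2\le4^nB\sum_{T^n}|\psi|^2\mu .
\]
\end{theorem}

\begin{proof}
Both best constants are continuous in $w$, so we may assume $w_j>0$, and also $\mu\ne0$. Put $J_jf=I_j(w_j^{1/2}f)$, $J_S=\prod_{j\in S}J_j$ and $\bJ=J_1\cdots J_n$. These matrices have non-negative entries and positive diagonal, they commute when they act in different variables, and $\bJ\bJ^*$ has positive entries. Section \ref{s:fact} used nothing else. So \eqref{bil} holds for all $S\subset\{1,\dots,n\}$, with $J_S$ in place of $I_S$ and $\bJ\bJ^*\rho$ in place of $\bV^\rho$.

By duality, the best embedding constant $\Lambda$ is the largest eigenvalue of the matrix
\[
\sqrt{w(P)w(Q)}\;m(P\cap Q).
\]
Here $P\cap Q$ is the largest common descendant of $P$ and $Q$, and the entry is zero if there is none. Take a corresponding unit eigenvector $\vf\ge0$. The function $\vf/\sqrt w$ is largest at the root, so $\bJ\vf>0$. Put $\rho=wm^2\,\bJ\vf$. The computation of Part 1 gives $\bJ^*\rho\le B\Lambda\vf$, and hence $wm^2\le B\Lambda\,\rho/\bJ\bJ^*\rho$. For $P,Q,R,S$ as in Part 2 we have
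\[
w(P)w(Q)=w(R)\prod_{j\in S}w_j(P_j)\prod_{j\notin S}w_j(Q_j).
\]
Thus \eqref{split} becomes
\[
\Lambda\le\sum_{S}\sum_{T^n}\sqrt w\,m\,J_S\vf\cdot J_{S^c}\vf\le2^n\sqrt{B\Lambda},
\]
and $\Lambda\le 4^nB$.
\end{proof}

\end{document}
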